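\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCC}{\hat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Circ}{\mathbb{S}}
\newcommand{\St}{\tilde S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A metric comparison of two tessellations]{On hyperbolic punctured-surface bundles:\\ A metric comparison of two tessellations}
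\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic bundle over the circle, whose monodromy $\varphi$ has all its singularities at the punctures of the fiber $S$, gives rise to a cusp triangulation $\Delta(\varphi)$ and to a fractal tessellation $CW(\varphi)$ of the complex plane. Dicks and Sakuma, for the once-punctured torus, and Gu\'eritaud, in general, showed that these determine each other combinatorially. We show that the correspondence is also metric. Each fractal edge has diameter comparable to the straight edge with the same ends, and each fractal tile lies between two round disks of radius comparable to its central edge. The constant depends only on $S$, and it cannot be chosen independently of $S$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type with at least one puncture, and let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of $S$. We assume that $\varphi$ is \emph{fully punctured}, that is, its invariant foliations have no singularities in $S$. This is automatic when $S$ is the once-punctured torus. The bundle $M_\varphi$ with monodromy $\varphi$ is hyperbolic, and it carries Agol's veering triangulation \cite{Agol}, which for a once-punctured-torus bundle is the canonical decomposition. If we place a parabolic fixed point at $\infty$, then the link of $\infty$ is a triangulation, $\Delta(\varphi)$, whose vertices are points of $\CC$.

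The Cannon-Thurston map of the fiber gives a second pattern in $\CC$, the fractal tessellation $CW(\varphi)$. It was introduced for the once-punctured torus by Cannon and Dicks \cite{CD}. Dicks and Sakuma \cite{DS} proved that in this case $\Delta(\varphi)$ and $CW(\varphi)$ have the same vertices and determine each other combinatorially. Gu\'eritaud \cite{Gue} extended both results to all fully punctured $\varphi$. Recently Manning, Schleimer and Segerman \cite{MSS} constructed a Cannon-Thurston map for every finite veering triangulation, layered or not, and recovered the triangulation from it. These correspondences are topological. They do not say how far a fractal edge can wander from the straight edge with the same ends, or how thin a tile can be.

In this paper we answer these two questions (see Theorem \ref{thm.main}). There is a constant $C$, depending only on $S$, such that every edge of $CW(\varphi)$ with ends $u,v$ has diameter at most $C|u-v|$. Moreover, a tile whose central edge in $\Delta(\varphi)$ has length $r$ has diameter at most $Cr$ and contains a round disk of radius $r/C$. For a single $\varphi$ such bounds are trivial, by periodicity. The point is that they hold for all $\varphi$ at once, with no assumption on the injectivity radius. In the setting of \cite{DS} the constant is therefore universal. We also show that no constant serves for all fibers (Theorem \ref{thm.sharp}). Our constants are not explicit.

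Besides the description of the Cannon-Thurston map due to Bowditch \cite{Bowditch} and Gu\'eritaud, the main input is the volume growth theorem of Brock, Canary and Minsky \cite{BCM}. We apply it to sections and ladders, devices which go back to Mosher \cite{Mosher} and Mitra \cite{Mitra} (see also \cite{Bowditch}), and deduce that only boundedly many disjoint arcs can look large from a thick point of $\HH^3$. This does not by itself exclude long fingers running along a cusp or a Margulis tube. We exclude them by using the rectangles of the flat structure.

The paper is arranged as follows. Sections \ref{sec.veering} and \ref{sec.CT} recall $\Delta(\varphi)$ and $CW(\varphi)$. Section \ref{sec.thick} collects facts on the thick part of the infinite cyclic cover of $M_\varphi$. In Section \ref{sec.large}, we study the arcs with large image (Proposition \ref{prop.large}). In Section \ref{sec.thin}, we control the fractal edges near a thin part (Proposition \ref{prop.thin}). In Section \ref{sec.main}, we state and prove the two theorems.

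\section{The cusp triangulation $\Delta(\varphi)$}\label{sec.veering}

We follow \cite{Gue}. Put $G=\pi_1(S)$. Give $S$ the flat metric in which the invariant foliations are horizontal and vertical. Let $\St$ be the universal cover, and let $\Circ$ be its circle at infinity for a complete hyperbolic metric of finite area. The completion of the flat metric adds to $\St$ one \emph{singularity} for each parabolic point of $\Circ$, and we identify the two. No horizontal or vertical line joins two singularities. Such a line issuing from a singularity is a \emph{leg}, and its other end in $\Circ$ is a \emph{foot}. We reserve the word \emph{leaf} for the remaining lines. A leaf has two ends in $\Circ$, and two leaves cross if and only if their ends link.

A maximal rectangle with horizontal and vertical sides has one singularity on each side. These four singularities span a \emph{tetrahedron}, whose \emph{faces} and \emph{edges} we regard as triangles and arcs in $\St$. An edge is \emph{rising} or \emph{falling} according to the sign of its slope. A \emph{layer} is a $G$-invariant ideal triangulation of $\St$ by faces. It has $3|\chi(S)|$ orbits of edges. Every face belongs to a layer \cite[Section 2]{Gue}.

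\begin{lemma}\label{lem.rect}
{\normalfont(1)} Every face has both a rising edge and a falling edge.

{\normalfont(2)} If a horizontal leaf and a vertical leaf both separate the vertex set of a tetrahedron (in particular, of a face or an edge), then they cross.

{\normalfont(3)} If each of two horizontal leaves crosses each of two vertical leaves, then some tetrahedron has its vertex set separated by each of the four leaves.
\end{lemma}

\begin{proof}
If (1) failed, one vertex would be interior to the rectangle. In (2), both leaves run through the rectangle. In (3), the leaves bound a rectangle, and we enlarge it to a maximal one.
\end{proof}

Fix a singularity $\Omega$. Its legs $\ell_m$ ($m\in\ZZ$) are alternately vertical and horizontal, and consecutive legs bound \emph{quadrants}. The singularities $P$ such that $\Omega P$ is an edge lying in a given quadrant form a bi-infinite \emph{staircase}. The two staircases adjacent to $\ell_m$ are together ordered by their projections to $\ell_m$. The link $\Delta(\varphi)$ of $\Omega$ has the points of all the staircases as its vertices, and it has an edge $\langle P,P'\rangle$ for each face $\Omega PP'$. Thus $P$ and $P'$ are joined exactly when either
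\begin{enumerate}[(i)]
\item they are consecutive points of one staircase, or
\item they lie in the two staircases adjacent to some $\ell_m$, the point $P$ (say) projects nearer to $\Omega$, and no point of the staircase of $P$ projects between them.
\end{enumerate}
Following \cite{DS}, we call the edges of type (i) \emph{central}.

\section{The fractal tessellation $CW(\varphi)$}\label{sec.CT}

We regard $G$ as a Kleinian group by means of the hyperbolic structure of $M_\varphi$. The following theorem is from \cite{Bowditch}; see also \cite[Fact B]{Gue}.

\begin{theorem}[Bowditch]\label{thm.CT}
The lift $\St\to\HH^3$ of the fiber extends continuously to a $G$-equivariant surjection $\kappa:\Circ\to\CCC$. The point preimages of $\kappa$ with more than one element are the pairs of ends of leaves, and the sets consisting of a singularity and the feet of all its legs.
\end{theorem}

In particular $\kappa$ is injective on the singularities, and we denote a singularity and its image by the same letter. A fixed point of a non-peripheral element is identified with no other point.

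Straighten the horizontal leaves to hyperbolic geodesics. Their closure is a lamination, each of whose complementary regions is spanned by the horizontal feet of a singularity. So $\kappa$ extends to a continuous map $\St\cup\Circ\to\CCC$ which is constant on these geodesics and regions. For distinct $a,b\in\Circ$, let $h(a,b)$ be the path obtained by applying this map to the geodesic from $a$ to $b$. If $I$ is an arc with ends $a,b$, then $h(a,b)$ lies in $\kappa(I)$, and it is homotopic there to $\kappa|_I$, relative to the ends. Whenever the path is at a non-parabolic point other than $\kappa(a)$ and $\kappa(b)$, the geodesic is crossing a horizontal leaf which separates $a$ from $b$. The vertical leaves similarly give a path $v(a,b)$.

Normalize so that $\Omega=\infty$, and let $w_m$ be the foot of $\ell_m$. Let $\partial_m\subset\CC$ be the image of $h(\Omega,w_m)$ or of $v(\Omega,w_m)$, with $\infty$ removed, according as $\ell_m$ is vertical or horizontal. The next theorem is proved in \cite[Theorems 1.2 and 1.3, Sections 4 and 5]{Gue}, and for the once-punctured torus in \cite{CD,DS}.

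\begin{theorem}[Gu\'eritaud]\label{thm.Gue}
The sets $\partial_m$ are properly embedded lines, and they form the $1$-skeleton of a decomposition $CW(\varphi)$ of $\CC$ into closed disks. Its vertices are those of $\Delta(\varphi)$. The vertices on $\partial_m$ are the points of the two staircases adjacent to $\ell_m$, in the order of their projections. The disks correspond bijectively to the central edges $\langle P,P'\rangle$, and the disk of $\langle P,P'\rangle$ is bounded by $h(P,P')\cup v(P,P')$.
\end{theorem}

We call these disks \emph{tiles}. The tile of $\langle P,P'\rangle$ is $\kappa(I)$, where $I$ is the arc between $P$ and $P'$ which misses $\Omega$. We write $\partial_m[P,P']$ for the subarc of $\partial_m$ between two of its vertices. It is the image of $h(P,P')$ or of $v(P,P')$. Note that the ends of any edge of $\Delta(\varphi)$ lie on a common $\partial_m$, and that the ends of any edge of $CW(\varphi)$ are joined in $\Delta(\varphi)$. The straight triangles of $\Delta(\varphi)$ may overlap \cite{HIS}; we shall use only the lengths of their sides.

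\section{The thick part of $\HH^3/G$}\label{sec.thick}

\begin{convention}
A quantity is \emph{bounded} (resp.\ \emph{definite}) if it has an upper bound (resp.\ a positive lower bound) depending only on $S$ and on parameters already fixed, never on $\varphi$. The letter $C$ denotes a bounded quantity, which may change from line to line.
\end{convention}

Put $N=\HH^3/G$. Fix a Margulis constant $\mu\le 1/2$ for dimensions $2$ and $3$, so that two elements of $G$ which move a point by at most $\mu$ commute. A point is \emph{$\eps$-thick} if every non-trivial element moves it by at least $\eps$, and \emph{$\eps$-thin} otherwise. A point at bounded distance from a point of definite thickness has definite thickness. For $q\in\HH^3$, let $\Fix_L(q)$ be the set of points of $\Circ$ fixed by some $g\ne1$ with $d(q,gq)\le L$.

A \emph{Lipschitz surface} $(\sigma,F)$ consists of a complete hyperbolic metric $\sigma$ of finite area on $S$ and an equivariant $1$-Lipschitz map $F:(\St,\sigma)\to\HH^3$. For example, straightening the faces of a layer gives its \emph{pleated surface}, which extends continuously by $\kappa$. The following facts are standard.

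\begin{lemma}\label{lem.std}
Let $(\sigma,F)$ be a Lipschitz surface, and let $L,\eps,\theta>0$.

{\normalfont(1)} There is a definite $\eps'$ such that, if $g\ne1$ moves $q\in\HH^3$ by at most $\eps'$, then every element moving $q$ by at most $L$ commutes with $g$. The cardinality of $\Fix_L(q)$ is bounded.

{\normalfont(2)} There is a bounded $L_0\ge 1$ such that every point of $(\St,\sigma)$ is moved less than $L_0$ by a non-trivial element. The map $F$ sends $\eps$-thick points to points of definite thickness.

{\normalfont(3)} Let $o\in\St$ be $\eps$-thick, and let $A,B\subset\Circ$ be arcs subtending angles at least $\theta$ at $o$. Then some element which moves $o$ a bounded distance maps $\Circ-A$ into $B$. In particular, the interior of $A$ contains a point of $\Fix_C(F(o))$.
\end{lemma}

\begin{proof}
(1) follows from the Margulis lemma and from packing. (2) follows from the area bound and (1), since a thick point has two non-commuting loops of bounded length. For (3), any sequence of pointed surfaces with $\eps$-thick base points subconverges geometrically to a surface of finite area. The pairs of fixed points of hyperbolic elements of the limit group are dense in $\Circ\times\Circ$, and the first assertion follows by compactness. Apply it to two disjoint subarcs of $A$ to obtain the second.
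\end{proof}

We use a \emph{sweepout}: a continuous family $(\sigma_t,F_t)_{t\in\RR}$ of Lipschitz surfaces such that the map $F:\St\times\RR\to\HH^3$ is proper and of degree $\pm1$. To obtain one, take the $\varphi$-equivariant sweepout of Thurston and Canary by hyperbolic cone surfaces with cone angles at least $2\pi$ (\cite{Canary}, \cite[Section 4]{FS}). Then replace each cone metric by the complete hyperbolic metric in its conformal class, which is larger by Ahlfors' lemma \cite{Ahlfors}.

The next statement is the Volume Growth Theorem of \cite{BCM} for $N$, which equals its convex core.

\begin{theorem}[Brock, Canary and Minsky]\label{thm.BCM}
There are constants $\eps_1$, $c$, $d$, depending only on $S$, with the following property. For $r\ge1$, the set of points joined to a given point by a path of length at most $r$ in the $\eps_1$-thick part of $N$ has volume at most $cr^d$.
\end{theorem}

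We need a version for the hyperbolic distance.

\begin{lemma}\label{lem.growth}
Let $p\in N$ be $\eps$-thick. The $\eps$-thick points of $N$ within distance $R$ of $p$ can be covered by $Ce^{2R/3}$ unit balls.
\end{lemma}

\begin{proof}
Every $\eps$-thick point is at bounded distance from an $\eps_1$-thick point, so we may take $\eps=\eps_1$, and also $R\ge 1$. Two points at distance $s$ on the boundary of a tube or a horoball are joined in that boundary by a path of length at most $\pi\sinh(s/2)\le 2se^{s/2}$. The boundary of a thin component of $N$ is a flat torus or annulus with a closed geodesic of bounded length. Hence the geodesics which enter it near a given point, and leave it after length at most $s$, leave within a union of $Ce^{s/2}$ unit balls.

Consider a geodesic of length at most $R$ from $p$ to a thick point. Let $s_1\ge s_2\ge\cdots$ be the lengths of its thin segments, followed by zeros. Since $\sum s_i\le R$ and the harmonic series diverges, there is a bounded $m$ with $(m+1)s_{m+1}\le R/(4d)$. Removing the $m$ longest thin segments leaves $m+1$ pieces. Each piece can be replaced by a thick path of length at most $r=2Re^{R/(8d(m+1))}$.

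There are at most $CR^C$ choices for $m$ and the integer parts of the lengths of the removed segments. Fix these, and follow the geodesic, recording the end of each piece and of each removed segment up to unit distance. By Theorem \ref{thm.BCM} there are at most $Cr^d$ choices after a piece, and there are at most $Ce^{s_i/2}$ after a removed segment. The total is at most $CR^Ce^{R/8}e^{R/2}\le Ce^{2R/3}$.
\end{proof}

By Lemma \ref{lem.std}(1), the same bound holds for the number of $\eps$-thin components of $N$ within distance $R$ of $p$.

For $p\in\HH^3$, let $d_p$ be the Euclidean metric of the closed ball model centered at $p$, and let $\diam_p$ be the corresponding diameter. A convex set at distance $r$ from $p$ has $\diam_p\le Ce^{-r}$.

\begin{lemma}\label{lem.visual}
Let $p\in\HH^3$ be $\eps$-thick and let $g\neq1$. The set of points $q$ with $d(p,q)\ge D$ and $d(q,gq)\le L$ is covered by two sets with $\diam_p\le Ce^{-D/2}$, where $C$ is independent of $g$ and $D$.
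\end{lemma}

\begin{proof}
In the upper half-space take $p=(0,1)$ and $q=(0,t)$, with $t\ge e^D$ large. Write $g(z)=(az+b)/(cz+d)$, where $ad-bc=1$. Since
\[
2\cosh d(q,gq)=|a|^2+|d|^2+|b|^2t^{-2}+|c|^2t^2,
\]
we have $|c|\le C/t$. Since $p$ is thick, $|b|$ or $|a-d|$ is definite. So either $c=0$, or the sum or the product of the fixed points has modulus at least $t/C$. In each case $q$ is within $d_p$-distance $Ct^{-1/2}$ of a fixed point of $g$.
\end{proof}

\section{Arcs with large image}\label{sec.large}

For distinct $a,b,c\in\Circ$, let $m_t$ be the center of the ideal triangle $abc$ in the metric $\sigma_t$. The \emph{section} $\Sigma(a,b,c)$ is the connected set $\{F_t(m_t)\mid t\in\RR\}$.

\begin{lemma}\label{lem.section}
If $p$ is $\eps$-thick and a section $\Sigma$ has distance at least $D$ from $p$, then $\diam_p\Sigma\le Ce^{-D/6}$, where $C$ is independent of $D$.
\end{lemma}

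\begin{proof}
Fix a small universal $\eps_0$, and call $t$ thick or thin according as $m_t$ is $\eps_0$-thick in $\sigma_t$ or not.

We first show that, for a unit ball $B\subset\HH^3$ with center $q$, only boundedly many $g\in G$ satisfy $gF_t(m_t)\in B$ for some thick $t$. Given such a $g$, use Lemma \ref{lem.std}(3) to enclose $ga$, $gb$, $gc$ in three arcs which subtend angles at most $1/100$ at $gm_t$ and have their ends in $\Fix_C(q)$. There are boundedly many such triples of arcs. If $g'$ gives the same triple as $g$, then $g'm_t$, which is the $\sigma_t$-center of $g'(abc)$, is within distance $1$ of the thick point $gm_t$. This leaves boundedly many $g'$.

Next, let $g$ and $g'$ be conjugate primitive elements which move $m_s$ and $m_t$ by less than $\eps_0$, in $\sigma_s$ and $\sigma_t$ respectively. We show that they commute. Fix an integer $K\ge 60/\mu$. For $x\in\Circ$, let $I(x)$ be the arc from $g'^{-K}x$ to $g'^{K}x$ swept out by $x$ under the flow generated by $g'$. This arc does not depend on the metric. Seen from $m_t$, the points $a,b,c$ are equally spaced and $g'$ is near the identity. So, for $\eps_0$ small, none of $a,b,c$ lies in the arc of another.

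Suppose $g'$ does not commute with $g$. In $\sigma_s$ it moves $m_s$ by at least $\mu$, and its translation length is less than $\eps_0$. In a half-plane model with $m_s=i$ we may write $g'(z)=\lambda z+\tau$, with $1\le\lambda\le e^{\eps_0}$ and $|\tau|\ge\mu/2$. Then $I(x)\supset[-10,10]$ for every $x\in[-10,10]$. Two of $a,b,c$ lie in $[-10,10]$, which is a contradiction. Hence each $\eps_0$-thin component of $N$ has at most one lift containing a point $F_t(m_t)$ with $t$ thin.

Now cover the part of $\Sigma$ with $t$ thick by lifts of the unit balls about a maximal $1$-separated set of points of definite thickness in $N$. Each ball has boundedly many lifts in use. A ball at distance $r$ from $p$ in $N$ therefore contributes at most $C\min(e^{-r},e^{-D})$ to the sum of the $d_p$-diameters. By convexity and Lemma \ref{lem.visual}, a thin component at distance $r$ contributes at most $C\min(e^{-r},e^{-D/2})$ to a covering of the rest of $\Sigma$. By Lemma \ref{lem.growth} the total is at most $Ce^{-D/6}$. Since $\Sigma$ is connected, this bounds $\diam_p\Sigma$.
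\end{proof}

Call a point of $\Circ$ \emph{long} if it is fixed by a primitive element whose translation length in $\HH^3$ exceeds $L_0$. Long points are dense, and they lie in no set $\Fix_{L_0}(q)$. For long points $a\ne b$, let $l_t$ be the $\sigma_t$-geodesic joining them. The \emph{ladder} of $a,b$ is $W=\bigcup_t F_t(l_t)$.

\begin{lemma}\label{lem.ladder}
Every $\eps$-thick point of the geodesic from $\kappa(a)$ to $\kappa(b)$ is at bounded distance from $W$.
\end{lemma}

\begin{proof}
We may decrease $\eps$ so that Lemma \ref{lem.std}(1) applies with $\eps'=\eps$ and $L=L_0+2$. Since $a$ and $b$ are long, the geodesic is at finite Hausdorff distance from $F_0(l_0)$, and it has $\eps$-thick points arbitrarily far out in both directions. Choose a thick point $p$ on it such that $D=d(p,W)$ is within $1$ of the supremum over all its thick points. We assume that $D$ is large and seek a contradiction.

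Let $q_-$ and $q_+$ be the first thick points of the geodesic at distance at least $3D$ from $p$ on the two sides. Join $q_+$ to a point $F_t(o)$, with $o\in l_t$, by a segment of length at most $D+2$. If $o$ is $\eps$-thin, slide it along $l_t$ to the first $\eps$-thick point. Its image stays in $W$ and in the closure of one thin component, so by Lemma \ref{lem.visual} it moves by at most $Ce^{-D/2}$ in $d_p$. We obtain a thick point $o\in l_t$ whose image $w_+$ satisfies $d_p(q_+,w_+)\le Ce^{-D/2}$.

Some arc of definite angle at $o$ misses $\Fix_{L_0}(w_+)$. By Lemma \ref{lem.std}(3), an element $g_+$ which moves $w_+$ a bounded distance maps $\Fix_{L_0}(w_+)$ into an arc of angle $1/10$ about a direction perpendicular to $l_t$ at $o$. Hence
\begin{equation}\label{eq.ends}
d(w_+,\Sigma(a,b,c))\le2\quad\text{for every } c\in\Fix_{L_0}(g_+w_+).
\end{equation}
Define $w_-$ and $g_-$ in the same way.

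The construction gives a path from $g_-w_-$ to $g_+w_+$, made of segments of total length at most $8D+C$ and of at most four segments in closures of thin components. Let $U$ be its open $1$-neighborhood. Then $\Phi=\bigcup_{q\in U}\Fix_{L_0}(q)$ has at most $CD$ elements. Since $F$ is proper of degree $\pm 1$, some component of $F^{-1}(U)$ maps onto $U$. For $c\in\Phi$, let $V_c$ be the open set of pairs $(x,t)$ such that a non-trivial element fixing $c$ moves $x$ by less than $L_0$ in $\sigma_t$. These sets cover the component. So there are distinct $c_0,\dots,c_k\in\Phi$ with
\[
c_0\in\Fix_{L_0}(g_-w_-),\quad c_k\in\Fix_{L_0}(g_+w_+),\quad V_{c_i}\cap V_{c_{i+1}}\ne\emptyset.
\]

Let $(x,t)\in V_c$, with element $g$, and consider the segment of $l_t$ between the projections of $x$ and of $c$. Either it has length at most $10$, or it lies at bounded distance from the ray $[x,c)$, along which the displacement of $g$ is less than $L_0$. In both cases its image, which lies in $W$, has $\diam_p\le Ce^{-D/2}$. The projection of $c$ is within distance $1$ of the center of $abc$. It follows that consecutive sections $\Sigma(a,b,c_i)$ come within $d_p$-distance $Ce^{-D/2}$ of each other. Each of them lies within distance $1$ of $W$. By Lemma \ref{lem.section} and \eqref{eq.ends}, we get $d_p(q_-,q_+)\le CDe^{-D/6}$. But $d_p(q_-,q_+)\ge1$, so $D$ is bounded.
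\end{proof}

\begin{proposition}\label{prop.large}
Let $p\in\HH^3$ be $\eps$-thick, where $\eps\le1$. Call an arc $I\subset\Circ$ large if $\diam_p\kappa(I)\ge\eps$.

{\normalfont(1)} A family of large arcs with disjoint interiors has bounded cardinality.

{\normalfont(2)} If $I$ is large, then $\kappa(I)$ contains a round disk of definite $d_p$-radius.
\end{proposition}

\begin{proof}
Let $I$ be large, and choose long points $a,b$ in its interior with $d_p(\kappa(a),\kappa(b))\ge\eps/2$. The geodesic joining their images passes at bounded distance from $p$. By Lemma \ref{lem.ladder}, some $o\in l_t$ has $F_t(o)$ at bounded distance from $p$. The point $o$ has definite thickness, and $I$ subtends an angle at least $\pi$ at $o$. By Lemma \ref{lem.std}(3) the interior of $I$ meets $\Fix_C(p)$, and (1) follows.

By (1), some arc $A$ of definite angle at $o$ is not large. Take $g$, moving $o$ and hence $p$ a bounded distance, with $g(\Circ-A)\subset I$. Since $\kappa$ is onto, $\kappa(I)\supset g(\CCC-\kappa(A))$, and $\CCC-\kappa(A)$ contains a hemisphere. This proves (2).
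\end{proof}

\section{Fractal edges near a thin part}\label{sec.thin}

Throughout this section we fix a face $\Omega PP'$ such that no horizontal leg of $\Omega$ crosses $PP'$. We choose the names so that
\begin{equation}\label{eq.order}
\text{a horizontal leaf separating $P$ from $P'$ separates $\Omega$ from $P'$.}
\end{equation}
Let $I$ be the arc between $P$ and $P'$ which misses $\Omega$, and put $Z=h(P,P')$. Let $(\sigma,F)$ be the pleated surface of a layer containing the face. We also fix a primitive $\gamma\in G$ such that \emph{either $\gamma$ is parabolic and fixes $\Omega$, or $\gamma$ has $\sigma$-length less than $\eps$ and its axis separates $\Omega$ from $P$ and $P'$.} The number $\eps$ is assumed to be sufficiently small, in terms of $S$. The constants in this section do not depend on it. Note that the $\gamma$-translates of $I$ have disjoint interiors.

A point of $(\St,\sigma)$ which $\gamma$ moves by exactly $\mu$ is $\mu$-thick. Let $T$ be the horoball or tube about $\gamma$ whose boundary passes through the image of that point. By Lemma \ref{lem.std}(2), symmetry and the Margulis lemma, every point of $\partial T$ has definite thickness and is moved at most $\mu$ by $\gamma$. If $T$ is a tube, its radius tends to infinity as $\eps\to0$.

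Let $X$ be the complement in $\CCC$ of the fixed points of $\gamma$. Radial projection identifies $X$ with $\partial T$, and we give $X$ the resulting flat metric. Then $\gamma$ acts on $X$ as a translation of length at most $1$. The coordinate perpendicular to this translation is the \emph{height} $y:X\to\RR/H\ZZ$. Its level sets are $\gamma$-invariant lines. If $\gamma$ is parabolic, the height is real-valued, and we put $H=\infty$.

\begin{proposition}\label{prop.thin}
The path $Z$ has bounded diameter in $X$.
\end{proposition}

The proof occupies the rest of the section. We begin with three lemmas on distances in $X$.

\begin{lemma}\label{lem.X}
{\normalfont(1)} Among arcs with disjoint interiors, only boundedly many have an image which meets a given unit disk of $X$ and leaves the concentric disk of radius $2$.

{\normalfont(2)} Suppose the $\gamma$-translates of an arc $I'$ have disjoint interiors. If the heights of a connected subset of $\kappa(I')\cap X$ lie in an interval of length $M\ge1$, then its diameter is at most $CM$.
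\end{lemma}

\begin{proof}
(1) is Proposition \ref{prop.large}(1) at a point of $\partial T$. For (2), we may assume that the diameter exceeds $4$. Cover the strip of these heights by the $\gamma$-orbits of $CM$ unit disks. By (1), the subset meets boundedly many disks in each orbit.
\end{proof}

\begin{lemma}\label{lem.short}
There is a bounded $C_1$ such that, if both ends of an edge lie in one component of $\Circ-\Fix(\gamma)$, then their distance in $X$ is at most $C_1$. Moreover, $Z$ is homotopic in $X$, relative to its ends, to a path of length at most $C_1$.
\end{lemma}

\begin{proof}
Take the pleated surface of a layer containing the edge. The edge cuts off a half-plane $\Pi$ whose arc contains no fixed point of $\gamma$. Then $\Pi$ and $\gamma\Pi$ have disjoint interiors, so $\gamma$ moves each point of $\Pi$ a definite distance. Thus a point of $\Pi$ either has definite thickness, or is moved less than $\mu$ by an element not commuting with $\gamma$. In both cases its image is at most a bounded depth inside $T$. A geodesic with this property has a radial projection of bounded length, which proves the first assertion. The second follows at once if $\gamma$ is parabolic, since $X$ is then a plane containing $Z$. Otherwise $\kappa(I)\subset X$, and for the edge $PP'$ the radial projection of the closure of $\Pi$ is a homotopy from the projected geodesic to $\kappa|_I$, which is homotopic to $Z$.
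\end{proof}

A \emph{strip} in a layer is the sequence of edges crossed by a path, without backtracking, in the dual tree.

\begin{lemma}\label{lem.strip}
There is a bounded $C_2$ with the following property. Let $e_0,e_1,\dots$ be a strip, all of whose edges cross a fixed horizontal leaf and a fixed vertical leaf. Then the strip is finite. If, further, the ends $P_0,P_1,\dots$ on one side of the strip lie in an open arc disjoint from its translates under $\langle\gamma\rangle-\{1\}$, then they are all within distance $C_2$ of $P_0$.
\end{lemma}

\begin{proof}
The two leaves cross, by Lemma \ref{lem.rect}(2), and they divide $\Circ$ into four arcs. Consecutive edges share an end, so all the $e_j$ join the same two opposite arcs. Since a layer is locally finite, there is a last edge $e_m$. Also all the $e_j$ have slopes of the same sign. By Lemma \ref{lem.rect}(1), $e_{j\pm1}$ is therefore the only other edge of that sign in the face ahead of, or behind, $e_j$.

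By Lemma \ref{lem.short} we may assume $m>6|\chi(S)|$. Then some $g\ne1$ carries some $e_i$ to $e_{i+k}$, preserving the direction of the strip, where $0<k\le 6|\chi(S)|$. By the previous paragraph, $gP_j=P_{j+k}$ for $0\le j\le m-k$. So $g$ moves these points at most $kC_1$. By hypothesis $g\notin\langle\gamma\rangle$.

Suppose some $P_j$ is at distance $3D$ or more from $P_0$, where $D$ is a large constant. Then we can choose three of the points $P_j$, with $j\le m-k$, at mutual distances between $D/2$ and $4D$. Let $q\in T$ be the point at depth $\log D$ over $P_0$. As $\eps$ is small, the three points are at definite $d_q$-distances from one another, while $g$ moves each by at most $C/D$ in $d_q$. So $g$ moves $q$ by less than $\mu$, and so does $\gamma$. This contradicts the Margulis lemma.
\end{proof}

We now suppose that Proposition \ref{prop.thin} fails. Let $M$ be a large constant. Lift the height along $Z$ to $\RR$, with the value $0$ at $P$. By Lemma \ref{lem.short}, it ends in $[-C_1,C_1]$. By Lemma \ref{lem.X}(2), after changing the sign of $y$ if necessary, we may assume that
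\begin{equation}\label{eq.finger}
\text{$H>2M$, and the lifted height attains the value $M$ on $Z$.}
\end{equation}

We speak of the height of a point of $\kappa^{-1}(X)$, or of a leaf, meaning the height of its image. A height is \emph{generic} if it is not the height of a singularity. Choose a closed interval $J_1\subset(C_1,M)$ of length $(M-C_1)/3$ which does not contain the height of $\Omega$, if that is defined. Then each component of $\kappa^{-1}(X)$ has a point with height outside $J_1$. Indeed, if $\gamma$ is not parabolic, there are two components, containing $P$ and $\Omega$. If it is parabolic, the components have unbounded image, and hence unbounded height by Lemma \ref{lem.X}(2).

For an interval $J\subset J_1$, a \emph{$J$-crossing} is a closed arc in $\kappa^{-1}(X)$ whose \emph{bottom} and \emph{top} ends have the heights $\min J$ and $\max J$, and whose other points have heights interior to $J$. Let $n(J)$ be the number of $\gamma$-orbits of $J$-crossings. By Lemma \ref{lem.X}(1), there is a bounded $n_1$ such that $n(J)\le n_1$ whenever $J$ has length at least $4$.

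\begin{lemma}\label{lem.strands}
If $M$ is large, we can choose $J\subset J_1$, and rescale the height affinely, so that a distance $\max(C_1,C_2)$ in $X$ changes the height by at most $1/2$, the interval $J$ contains $J_0=[-4n_1-50,4n_1+50]$, and the $J$-crossings, which we call \emph{strands}, have the following properties.
\begin{enumerate}[\normalfont(1)]
\item If the heights of two points of a strand differ by at least $1/2$, the higher point is nearer the top end.
\item Every point of $\Circ$ with height in $J_0$ lies on a strand.
\item Each strand $\alpha$ has a \emph{horizontal neighbor} $\beta\ne\alpha$. Every generic height in $J_0$ is the height of a horizontal leaf joining $\alpha$ to $\beta$, and no horizontal leaf with height in $J_0$ joins $\alpha$ to a third strand. Similarly, $\alpha$ has a \emph{vertical neighbor}.
\item The strands can be numbered $\alpha_i$ $(i\in\ZZ)$ so that the neighbors of $\alpha_i$ are $\alpha_{i\pm1}$.
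\end{enumerate}
\end{lemma}

\begin{proof}
The number $n(J)$ can only increase when $J$ shrinks, and it can do so at most $n_1$ times. So, given $K$, if $M$ is large there are $\delta\ge\max(4,C_1,C_2)$ and an interval $J$ of length $K\delta$ such that $n(J')=n(J)$ for all $J'\subset J$ of length $\delta$. Rescale so that $\delta$ becomes $1/2$. Then every $J'$-crossing lies in a strand, and every strand contains exactly one. The latter fact gives (1). Next, take a point whose height is in $J$ and more than $1/2$ from its ends. Move along $\Circ$ until the height first reaches an end of $J$. We pass through a $J'$-crossing, so the point lies on a strand. This gives (2).

Consider the graph whose vertices are the strands, two being adjacent if a horizontal leaf joins their interiors. It is planar, so each finite subgraph has at most three times as many edges as vertices. Applying this to many consecutive $\gamma$-periods, we see that there are at most $3n_1$ orbits of edges. The same holds for vertical leaves. For each edge of the two graphs, take the infimum and the supremum of the heights of its leaves. This gives at most $12n_1$ numbers. If $K$ is large we can place $J_0$ in $J$ at distance at least $1$ from these numbers and from the ends of $J$.

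Let $\alpha$ be a strand with ends $a,b$. The path $h(a,b)$ lies in $\kappa(\alpha)$ and passes through all the heights in $J$. So at each generic height in $J_0$ a horizontal leaf joins $\alpha$ to another strand. If this happens for a strand $\beta$, then the leaves joining $\alpha$ to $\beta$ have heights on both sides of $J_0$. Leaves from $\alpha$ to different strands end in disjoint subarcs of $\alpha$. Hence $\beta$ is unique by (1), and we have (3).

Finally, take the level line of a generic height in $J_0$. It is covered by the locally finite family of compact sets $\kappa(\alpha)$, each of which meets it. By Theorem \ref{thm.CT}, two of them meet on this line only if the strands are neighbors. So the graph of neighbors is connected. It is infinite and $2$-regular, and (4) follows.
\end{proof}

A pair of neighbors is called a \emph{band}. For a band $B$ and $y\in J_0$, let $B(y)$ be a leaf as in (3) whose height differs from $y$ by less than $1/4$. We say that a point is \emph{above} $B(y)$ if it is on the side containing the top ends of the two strands.

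Travel around $\Circ$ from the top end of a strand $\alpha$ to its bottom end, outside $\alpha$. Let $\alpha^+$ be the first neighbor met, $\alpha^-$ the second, and $O(\alpha)$ the arc between them. Put $U_\alpha=\{\alpha,\alpha^-\}$ and $L_\alpha=\{\alpha,\alpha^+\}$. The cyclic order of the ends shows that, when $|y-y'|\ge1$,
\begin{equation}\label{eq.cross}
U_\alpha(y)\text{ crosses }L_\alpha(y')\quad\text{if and only if}\quad y>y'.
\end{equation}
Reversing the height exchanges $\alpha^+$ with $\alpha^-$, and $U_\alpha$ with $L_\alpha$.

\begin{lemma}\label{lem.edges}
Let $QQ'$ be an edge, where $Q\in\alpha$ has height $y$ and $y\pm3\in J_0$. Then $Q'\in\alpha\cup\alpha^+\cup O(\alpha)\cup\alpha^-$. Suppose that $Q'$ lies on a neighbor $\beta$ and has height $y'$. If $\beta=\alpha^-$ or $\alpha=\beta^+$, then $y'>y-3$. If $\beta=\alpha^+$ or $\alpha=\beta^-$, then $y'<y+3$.
\end{lemma}

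\begin{proof}
If $Q'$ were between $\alpha$ and $\alpha^+$, the edge would cross $U_\alpha(y+1)$ and $L_\alpha(y+2)$. If $\beta=\alpha^-$ and $y'\le y-3$, it would cross $U_\alpha(y-2)$ and $L_\alpha(y-1)$. If $\alpha=\beta^-$ and $y'\ge y+3$, it would cross $U_\beta(y+1)$ and $L_\beta(y+2)$. Each case contradicts Lemma \ref{lem.rect}(2) and \eqref{eq.cross}. The other cases follow by reversing the height.
\end{proof}

\begin{lemma}\label{lem.noZ}
If $\beta=\alpha^-$, then $\alpha=\beta^-$.
\end{lemma}

\begin{proof}
Suppose not, so that $B=\{\alpha,\beta\}$ is both $U_\alpha$ and $L_\beta$. The leaves $L_\alpha(-10)$ and $U_\beta(10)$ cross $B(-9)$ and $B(9)$. Take a tetrahedron as in Lemma \ref{lem.rect}(3). By Lemma \ref{lem.rect}(2), neither $B(-11)$ nor $B(11)$ separates its vertices. So it has an edge $e_0$ with one end between $B(-11)$ and $B(-9)$, and the other between $B(9)$ and $B(11)$. These ends lie on $\alpha\cup\beta$, at heights within $2$ of $-10$ and of $10$. They are on different strands by Lemma \ref{lem.short}, and the lower one is on $\alpha$ by Lemma \ref{lem.edges}.

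Call an edge \emph{steep} if it joins $\alpha$, at a height in $[-13,-7]$, to $\beta$, at a height in $[7,13]$. A steep edge crosses $B(0)$, $L_\alpha(-14)$ and $U_\beta(14)$. By Lemma \ref{lem.rect}(2), any face containing it lies between $B(-15)$ and $B(15)$. So that face has a second edge from $\alpha$ to $\beta$, and by Lemma \ref{lem.short} the heights of its ends differ from the previous ones by at most $1/2$.

In a layer containing $e_0$, we can thus prolong a strip $e_0,e_1,\dots$ of edges from $\alpha$ to $\beta$ as long as the last edge is steep. By Lemma \ref{lem.strip}, the ends of a strip of steep edges stay within height $1/2$ of the ends of $e_0$. Hence the next edge is again steep. The strip is therefore infinite, contrary to Lemma \ref{lem.strip}.
\end{proof}

By this lemma, for each band $\{\alpha_i,\alpha_{i+1}\}$ the strands $\alpha_{i-1}$ and $\alpha_{i+2}$ lie in the same one of the two arcs between $\alpha_i$ and $\alpha_{i+1}$. We call it the \emph{inner arc} of the band, and the other the \emph{outer arc}. Also, $|y-y'|<3$ in Lemma \ref{lem.edges}.

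\begin{lemma}\label{lem.walk}
Some layer contains, for every $i$, an edge from $\alpha_i$ to $\alpha_{i+1}$.
\end{lemma}

\begin{proof}
Say that a layer \emph{visits} $\alpha$ at a point $Q\in\alpha$ if it has an edge from $Q$ to $O(\alpha)$, or a face with one vertex at $Q$ and the others on $\alpha^+$ and $\alpha^-$.

We first find a layer which visits a strand near height $0$. Take a band $B=U_\alpha=U_\beta$. Apply Lemma \ref{lem.rect}(3) to $B(1)$, $B(10)$, $L_\alpha(0)$ and $L_\beta(0)$. All the vertices of the tetrahedron are above $B(-1)$, and one of them, $Q$, is below $B(1)$. By symmetry assume $Q\in\alpha$. Some vertex $Q'$ is above $B(10)$, and Lemmas \ref{lem.short} and \ref{lem.edges} give $Q'\in\alpha^+\cup O(\alpha)$. Some vertex $Q''$ is separated from $Q$ by $L_\beta(0)$. This leaf does not cross $L_\alpha(0)$, so it joins $\alpha^-$ to $O(\alpha)$, and $Q''\in\alpha^-\cup O(\alpha)$. Hence any layer containing the face or edge spanned by $Q,Q',Q''$ visits $\alpha$ at $Q$.

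Next, suppose that a layer visits $\alpha$ at height $y$, with $|y|\le 4n_1+2$, and let $\beta$ be a neighbor. We claim that the layer has an edge from $\alpha$ to $\beta$, and visits $\beta$ at a height within $4$ of $y$. By symmetry take $\beta=\alpha^-$.

We find a face with a vertex on $\alpha$ at a height within $1/2$ of $y$, a vertex $Q'\in\beta$, and a vertex $Q''\in O(\alpha)\cup\alpha^+$. If it is not given, we start from the edge joining $\alpha$ to $O(\alpha)$ and pass to the adjacent face on the side of $\beta$. By Lemma \ref{lem.edges}, its third vertex is in $\alpha\cup O(\alpha)\cup\beta$. Unless it is in $\beta$, the face has a second edge from $\alpha$ to $O(\alpha)$, and we repeat. The edges of this strip cross $U_\alpha(y+2)$ and $L_\alpha(y-2)$ as long as their ends on $\alpha$ have heights within $1$ of $y$. By Lemmas \ref{lem.short} and \ref{lem.strip} and induction, these heights stay within $1/2$ of $y$, and the strip is finite. Its last face is the required one.

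Now $Q'$ has height within $4$ of $y$, and $Q''$ lies in the inner arc of $\{\alpha,\beta\}$. Lemma \ref{lem.edges}, applied to $Q'Q''$, gives $Q''\in\beta^+\cup O(\beta)$. In both cases the layer visits $\beta$ at $Q'$. This proves the claim.

Since $\gamma$ shifts the sequence of strands by at most $n_1$ places and preserves the layer, $n_1$ applications of the claim prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.thin}]
The edges given by Lemma \ref{lem.walk} do not cross one another. So the inner arc of each band contains all the other strands. Thus the outer arcs are the gaps between cyclically consecutive strands. They are permuted freely by $\gamma$, and so contain no fixed point of $\gamma$. The union of the strands and the outer arcs is therefore a connected subset of $\Circ-\Fix(\gamma)$. It meets $I$, and hence it misses $\Omega$. Consequently, for horizontal leaves of two different bands, the sides not containing $\Omega$ are disjoint.

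By \eqref{eq.finger}, the path $Z$ passes a generic height of $J_0$ both before and after reaching its maximum. This gives two horizontal leaves of that height which separate $P$ from $P'$. Their ends in $I$ lie on different strands, because between them $I$ has a point with height outside $J$. These strands are contained in $I$, because the heights of $P$ and $P'$ are outside $J$. The other ends of the leaves are outside $I$. So the leaves belong to two different bands. But by \eqref{eq.order} each of them separates $\Omega$ from $P'$. This contradicts the previous paragraph.
\end{proof}

\section{Statement and proof of the main results}\label{sec.main}

\begin{theorem}\label{thm.main}
For each punctured surface $S$ there is a constant $C$ such that the following hold for every fully punctured pseudo-Anosov homeomorphism $\varphi$ of $S$ and every choice of the cusp at $\infty$.

{\normalfont(1)} If $\langle P,P'\rangle$ is an edge of $\Delta(\varphi)$ with both ends on $\partial_m$, then
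\[
\diam\partial_m[P,P']\le C|P-P'|.
\]
In particular, every edge of $CW(\varphi)$ has diameter at most $C$ times the distance between its ends.

{\normalfont(2)} The tile of a central edge $\langle P,P'\rangle$ has diameter at most $C|P-P'|$, and it contains a round disk of radius $|P-P'|/C$.
\end{theorem}

In particular, the area of a tile is comparable to the square of the length of its central edge, and the area of the cusp torus is comparable to the sum of these squares.

\begin{proof}
(1) By symmetry we may assume that $\ell_m$ is vertical and that \eqref{eq.order} holds. Normalize so that $(\Omega,P,P')=(\infty,0,1)$, and let $I$, $Z$ and $(\sigma,F)$ be as in Section \ref{sec.thin}. The map $F$ sends the face $\Omega PP'$ isometrically onto the vertical triangle over $[0,1]$. Let $o_s$ be the point of the edge $\Omega P$ with $F(o_s)=(0,e^s)$. Suppose that $Z$ has a point of modulus $e^R$. Then
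\begin{equation}\label{eq.big}
\diam_{F(o_s)}\kappa(I)\ge\diam_{F(o_s)}Z\ge1\qquad(0\le s\le R).
\end{equation}
We must bound $R$. Let $\eps$ be a small constant, and put $s_0=10+\log(1/\eps)$.

We claim that $o_s$ is $\eps$-thick for $s_0\le s\le R$. Otherwise a primitive element $\gamma$ moves $o_s$ by less than $\eps$, and moves a point of $\Omega P'$ by less than $3\eps$. A geodesic through such a point crosses its $\gamma$-translate, unless it crosses the axis of $\gamma$ or ends at a fixed point of $\gamma$. Applying this to $\Omega P$ and $\Omega P'$, we see that $\gamma$ is as in Section \ref{sec.thin}. By Proposition \ref{prop.thin}, the diameter of $Z$ in $X$ is bounded independently of $\eps$. The point $F(o_s)$ lies at depth at least $\log(1/\eps)-C$ in $T$. Hence $\diam_{F(o_s)}Z\le C\eps$, with $C$ independent of $\eps$. We fix $\eps$ so small that this contradicts \eqref{eq.big}, and the claim follows.

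The $\eps$-thick part of $(S,\sigma)$ is covered by boundedly many unit balls. Consider the points $o_s$ with $s\in[s_0,R]\cap3\ZZ$. There are a thick point $o$, and $k\ge(R-s_0)/C-1$ of these points, which are carried within distance $1$ of $o$ by elements $g_1,\dots,g_k$. These elements are distinct. The half-plane between $g_j(PP')$ and $g_jI$ is at distance at least $5$ from $o$, while the face $g_j(\Omega PP')$ comes within distance $1$ of $o$. So no two of these half-planes are nested, and the arcs $g_jI$ have disjoint interiors. By \eqref{eq.big}, their images have definite $d_{F(o)}$-diameter. Proposition \ref{prop.large}(1) bounds $k$, and hence $R$.

(2) The tile is bounded by two arcs as in (1), which gives the bound on its diameter. The center of a face has definite thickness in $\sigma$, since the inscribed disk embeds in $S$. Hence $F(o_0)=(0,1)$ has definite thickness. The tile $\kappa(I)$ contains $0$ and $1$. By Proposition \ref{prop.large}(2), it contains a round disk of definite spherical radius, and therefore of definite Euclidean radius.
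\end{proof}

Next, we show that the dependence on $S$ cannot be removed.

\begin{theorem}\label{thm.sharp}
There is no constant $C$ for which the conclusion of Theorem \ref{thm.main} holds for all surfaces $S$.
\end{theorem}

We suppose that such a $C$ exists. Until the end of the proof, ``bounded'' and ``comparable'' refer to constants depending only on this $C$.

\begin{definition}
A face containing an edge $e$ is a \emph{corner face} of $e$ if the slopes of both its other edges have the sign opposite to that of $e$. An edge is \emph{regular} if it has exactly one corner face on each side. A vertex $u$ of $\Delta(\varphi)$ is \emph{regular} if the edge $\Omega u$ is.
\end{definition}

By the description of $\Delta(\varphi)$ in Section \ref{sec.veering}, a vertex $u$ is regular if, along both lines $\partial_m$ through $u$, the points of the two staircases alternate near $u$.

\begin{lemma}\label{lem.regular}
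A regular edge lies in six faces. If its ends are placed at $0$ and $\infty$, the third vertices of these faces have comparable moduli.
\end{lemma}

\begin{proof}
Let a tetrahedron have bottom, top, left and right vertices $b,t,l,r$. In any coordinate put
\[
\pi_0=|b-t||l-r|,\quad \pi_+=|b-r||l-t|,\quad \pi_-=|b-l||r-t|.
\]
The ratios of these numbers are M\"obius invariant. If the diagonal $lr$ is rising, take $b=\infty$. Then $r$ lies on $h(l,t)$, so Theorem \ref{thm.main}(1) gives $\pi_0\le C\pi_+$. By symmetry the same holds if $bt$ is rising. Likewise, if a diagonal is falling, then $\pi_0\le C\pi_-$, and so $\pi_+\le(C+1)\pi_-$ by Ptolemy's inequality.

We may assume that the regular edge is falling, with its upper end at $0$. The third vertices of its faces are the two corners and the four singularities met by pushing out one side of its rectangle. In cyclic order they are $x_1,\dots,x_6$, lying to the lower left, left, right, upper right, top and bottom. Consecutive ones span tetrahedra with the edge. In terms of these tetrahedra, the six ratios $|x_{i+1}|/|x_i|$ are
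\[
\pi_+/\pi_0,\quad \pi_-/\pi_+,\quad \pi_+/\pi_0,\quad \pi_+/\pi_0,\quad \pi_-/\pi_+,\quad \pi_+/\pi_0 .
\]
The second and fifth tetrahedra have a falling diagonal, and the others have a rising one. So each ratio is at least $1/(C+1)$. Their product is $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $n$ be large. We first construct a bundle with a prescribed finite pattern of singularities. Take a linear Anosov map of the torus. In a small square, with coordinates $[0,3]^2$ along the eigendirections, put
\[
\Omega=(0,0),\quad \Omega'=(3,3),\quad P=(2,1),\quad P'=(1,2).
\]
Pass to a cyclic cover of degree $n$, totally branched over $\Omega$ and $\Omega'$, and lift the square. On the line $x+y=3$ in the square, add $2n$ points beyond $P$ and $2n$ beyond $P'$. With $P$ and $P'$, these form part of a staircase for both $\Omega$ and $\Omega'$, which we number $0$.

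In the successive quadrants at $\Omega$, add finite staircases numbered $\pm1,\dots,\pm n$, where staircase $-1$ is across the vertical leg. We take staircases $\pm1$ very close to the sides of the square, and the others very close to $\Omega$. We choose each so that it alternates with the previous one along their common leg, with one exception: staircase $-1$ has $2n$ points $s_1,\dots,s_{2n}$ projecting between $P$ and $P'$. This is possible because the two coordinates of a staircase can be chosen independently. Do the same at $\Omega'$, so that the corresponding points $s_j'$ give the order $s_1,s_1',s_2,s_2',\dots$ of ordinates.

These conditions are open, so we may take all the points to be periodic. A power of the Anosov map lifts to the cover and fixes them all. Removing them, we obtain a fully punctured $\varphi$. The edge $PP'$ is regular, with corners $\Omega$ and $\Omega'$. Let $c$ be the tile of $\langle P,P'\rangle$ for the cusp $\Omega$. The tile of $\langle P,P'\rangle$ for the cusp $\Omega'$ is the closure of $\CCC-c$. The points $s_j$ and $s_j'$ lie on the arc $h(P,P')$ of $\partial c$.

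We now use a length-area argument, as in \cite{RS}. Normalize so that $(\Omega,P,P')=(\infty,0,1)$. Near $P$ and $P'$, and away from $c$, the triangulation $\Delta(\varphi)$ is locally the regular triangular lattice. For $3\le k\le n/2$, define an edge path $\Lambda_k$ as follows. It starts at the vertex of staircase $-2$ adjacent to $s_k$ and $s_{k+1}$, and zigzags across to staircase $-k$. It follows this staircase for $2k$ steps past $P$, zigzags across to staircase $k$, and follows that until it is $k$ steps past $P'$. It then returns symmetrically to the vertex of staircase $-2$ adjacent to $s_{2n-k}$ and $s_{2n-k+1}$. The paths $\Lambda_k$ can be taken disjoint, and $\Lambda_k$ has at most $20k$ vertices, all regular.

For such a vertex $u$, let $r(u)$ be the length of the longest edge at $u$. By Lemma \ref{lem.regular} and Theorem \ref{thm.main}(2), the values of $r$ at adjacent vertices are comparable, and each tile containing $u$ has diameter comparable to $r(u)$ and area comparable to $r(u)^2$. The first vertex of $\Lambda_k$ lies on the tile of $\langle s_k,s_{k+1}\rangle$, and $s_k,s_{k+1}\in c$. So that vertex has bounded modulus and bounded $r$.

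Fix a small $\eta>0$, and call $k$ \emph{bad} if $\sum_{u\in\Lambda_k}r(u)\ge\eta$. For bad $k$, take the shortest initial part of $\Lambda_k$ on which the sum is at least $\eta$. On it the sum is bounded, so its tiles lie in a fixed bounded disk, and $\sum r(u)^2\ge\eta^2/(20k)$. Comparing areas, we see that the sum of $1/k$ over the bad $k$ is bounded in terms of $C$ and $\eta$. The same holds for the cusp $\Omega'$, with the normalization $(\Omega',P,P')=(\infty,0,1)$. Hence, for large $n$, some $k$ is bad for neither cusp.

Let $Y$ be the union of the tiles which contain a vertex of $\Lambda_k$, and let $Y'$ be the corresponding set for $\Omega'$. The set $Y$ contains the arcs of $\partial c$ from $s_k$ to $s_{k+1}$ and from $s_{2n-k}$ to $s_{2n-k+1}$, and these overlap the corresponding arcs in $Y'$. In the closure of $\CCC-c$, the set $Y$ contains a crosscut, joining the two overlaps, which separates $P$ and $P'$ from $\Omega$. The set $Y'$ contains a crosscut of $c$ with the same ends. So $Y\cup Y'$ contains a Jordan curve which meets $c$ and separates $0$ and $1$ from $\infty$.

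By Lemma \ref{lem.regular} for the edge $PP'$, the spherical metrics of our two normalizations are comparable. So the spherical diameter of this curve is at most a bounded multiple of $\eta$. Since $c$ has bounded diameter, this is impossible when $\eta$ is small.
\end{proof}

The proof uses both parts of Theorem \ref{thm.main}. We do not know whether either part alone holds with a constant independent of $S$.

\begin{remark}
Because the constant is uniform, Theorem \ref{thm.main}(2) passes to all doubly degenerate punctured-torus groups, without the assumption of bounded geometry made in the final remark of the first arXiv version of \cite{DS}. Such a group has a Cannon-Thurston map $\kappa$ \cite{McMullen}, and its two irrational end invariants determine the staircases as before. Approximate them by the end invariants of bundles. The fiber groups converge algebraically to the given group \cite{Minsky}, and a given central edge $\langle P,P'\rangle$, with its arc $I$, is a central edge for all but finitely many of them. The parabolic points converge and are dense in $I$, so $\diam\kappa(I)\le C|P-P'|$. The inscribed disks subconverge to a disk of radius $|P-P'|/C$, whose interior contains no parabolic point coming from $\Circ-I$. As $\kappa$ is continuous and onto, this disk lies in $\kappa(I)$.
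\end{remark}

\end{document}
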